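\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\End}{{\rm End}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ul}{\underline}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}

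\title{A recursive construction of joint eigenfunctions for the hyperbolic Calogero-Moser Hamiltonians with spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the Halln\"as-Ruijsenaars recursion to hyperbolic Calogero-Moser systems with spins in an arbitrary polynomial representation of $GL_N$, for every coupling with positive real part. The regular joint eigenfunctions are given by integrals with elementary matrix-valued integrands, whose dimension $N(N-1)/2$ depends on neither spin nor coupling. We determine their asymptotics, show that the scattering factorizes, and prove that for positive coupling they yield a unitary eigenfunction transform.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to diagonalize hyperbolic Calogero-Moser systems with spin by a recursion in the particle number $N$. For spinless particles such a recursion was found by Halln\"as and Ruijsenaars \cite{HR15}. Their kernel function is a power of a Cauchy determinant. We show that it remains a kernel function when multiplied by the image of the Cauchy \emph{matrix} in a representation of $GL_N$. The outcome is the integral formula \eqref{int} below, which reduces to theirs for the trivial representation.

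Let $\Pi$ be a polynomial representation of $GL_N(\C)$ on a finite-dimensional space $V$, so that the matrix elements of $\Pi(g)$ are polynomials in those of $g$. Denote by $e_{jk}$ the operator on $V$ that represents the matrix unit $E_{jk}\in\gl_N$. In dimensionless variables, the system is defined by the Hamiltonian
\be\label{H}
H=-\sum_{j=1}^N\partial_{t_j}^2+\sum_{1\le j<k\le N}\frac{2\,\Omega_{jk}}{\sinh^2(t_j-t_k)},
\ee
\be\label{Om}
\Omega_{jk}\equiv(\lambda+e_{jj}-e_{jk})(\lambda-1+e_{kk}-e_{kj}).
\ee
It acts on $V$-valued functions on the Weyl chamber $G_N\equiv\{t\in\R^N\mid t_N<\cdots<t_1\}$, and $\lambda$ is the coupling parameter. We have $\Omega_{jk}=J_{jk}(J_{jk}-1)$, where $J_{jk}$ is diagonalizable with eigenvalues in $\lambda+\N$, $\N=\{0,1,\ldots\}$. Moreover, $H$ belongs to a commuting family of partial differential operators (PDOs) $H_p$, labelled by the symmetric polynomials $p$ in $N$ variables.

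Three choices of $V$ deserve mention. For the trivial representation $\Omega_{jk}=\lambda(\lambda-1)$, which is the spinless case. For the exterior algebra of $\C^N$ we get $\Omega_{jk}=\lambda(\lambda-P_{jk})$, with $P_{jk}$ the exchange of two fermionic modes, which is the supersymmetric system. For polynomials of any fixed degree in $z_1,\ldots,z_N$ we get
\be
\Omega_{jk}=\lambda(\lambda-1)+\lambda(z_j-z_k)(\partial_{z_j}-\partial_{z_k})-z_jz_k(\partial_{z_j}-\partial_{z_k})^2 .
\ee
This is the Casimir operator for two $\mathfrak{sl}_2$-modules of lowest weight $\lambda/2$. Hence each particle carries a noncompact spin $\lambda/2$, and $J_{jk}$ is the total spin of a pair. Note also that \eqref{Om} is unchanged when $\Pi$ is multiplied by $\det$ and $\lambda$ is lowered by one. Up to a shift of $\lambda$, all rational representations are therefore included.

The spinless case is by now well understood. In \cite{HR15} the recursion was established for $\re\lambda\ge1$ and tied in with the Heckman-Opdam hypergeometric function \cite{HO87}, whose Plancherel theorem is due to Opdam \cite{Opd95}. Halln\"as \cite{Hal23} diagonalized the associated Baxter operator. Belousov, Cherepanov, Derkachov and Khoroshkin \cite{BCDK25} treated all $\lambda>0$, computed the asymptotics and normalization, and proved equality with the Mellin-Barnes integrals of \cite{KK21}. Cherepanov and Khoroshkin \cite{CK26} proved equality with the interlacing integrals of Borodin and Gorin. All of these results concern scalar Hamiltonians.

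Spin Calogero-Moser systems go back to Gibbons and Hermsen \cite{GH84}. Their quantum versions arise as radial parts of Casimir operators, and we make no claim of novelty for this construction, cf.~\cite{Eti95,EFK95,Res17}. Known eigenfunctions include traces of intertwining operators \cite{EFK95} and Harish-Chandra series \cite{SR22}. For finite-dimensional modules, which in our setting correspond to integer $\lambda$, there are also the integrals of Felder and Varchenko \cite{FV95}, whose dimension grows with the highest weight. In the compact regime, related matrix-valued polynomials have been studied in arbitrary rank at the group value of the coupling \cite{KPR20}, and in rank one for continuous coupling \cite{KRR17}. The closest precursor of our kernel function seems to be the Cauchy kernel for Jack superpolynomials of Desrosiers, Lapointe and Mathieu \cite{DLM07}, which corresponds to the exterior algebra. For general $V$, $N$ and $\lambda$ we know of no earlier integral representation or Plancherel theorem.

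We now describe our results. Write $\ul t$ for the sum of the components of a vector $t$, and set
\be\label{dD}
\delta_n(t)\equiv\prod_{1\le j<k\le n}2\sinh(t_j-t_k),\qquad D_n\equiv\prod_{j=1}^n\frac{\Gamma(\lambda+e_{jj})}{\Gamma(\lambda)}.
\ee
For $t\in G_n$ and $s\in G_{n-1}$, let $C^\sharp_n(t,s)$ be the $n\times n$ matrix with elements
\be\label{Cs}
C^\sharp_n(t,s)_{jk}\equiv\frac{1}{1+e^{2(s_k-t_j)}}\quad(k<n),\qquad C^\sharp_n(t,s)_{jn}\equiv1 .
\ee
Cauchy's identity gives
\be\label{detCs}
\det C_n^\sharp(t,s)=\frac{\delta_n(t)\delta_{n-1}(s)}{\prod_{j=1}^n\prod_{k=1}^{n-1}2\cosh(t_j-s_k)}>0 .
\ee
We view $GL_n$ as the upper left block of $GL_N$. With variables $t^{(n)}\in G_n$, $t^{(N)}=t$, and the abbreviation $C_n=C_n^\sharp(t^{(n)},t^{(n-1)})$, our eigenfunctions are the $\End(V)$-valued integrals
\begin{multline}\label{int}
\Psi_N(t,u)=e^{iu_N\ul t}\int_{G_1\times\cdots\times G_{N-1}}\prod_{n=1}^{N-1}dt^{(n)}\,e^{i(u_n-u_{n+1})\ul t^{(n)}}(\det C_{n+1})^\lambda\\
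\times\Pi(C_N)D_{N-1}\Pi(C_{N-1})D_{N-2}\cdots\Pi(C_2)D_1 .
\end{multline}
We prove the following for every $N$ and $\Pi$.

\begin{itemize}
\item[(i)] For $\re\lambda>0$ and $|\im(u_j-u_k)|<2\re\lambda$ the integral converges absolutely, and $H_p\Psi_N=p(u)\Psi_N$ for all $p$. The function $\delta_N^{-\lambda}\Psi_N$ is holomorphic for $|\im(t_j-t_k)|<\pi$ (Theorems~\ref{holThm} and~\ref{eigThm}).
\item[(ii)] For real and distinct $u_1,\ldots,u_N$, the columns of $\Psi_N$ form a basis of the joint eigenfunctions that are regular at the walls. The asymptotics of $\Psi_N$ is governed by an explicit invertible matrix $c_N(u)$ and by products of the two-body matrices
\be\label{S}
S_j(x)\equiv-\frac{\Gamma(1-ix/2)}{\Gamma(1+ix/2)}\,\frac{\Gamma(J_{j,j+1}+ix/2)}{\Gamma(J_{j,j+1}-ix/2)}
\ee
(Theorem~\ref{scatThm}).
\item[(iii)] For $\lambda>0$ the function $(2\pi)^{-N/2}\Psi_N(t,u)c_N(u)^{-1}$ is the kernel of a unitary operator on $L^2(G_N;V)$ (Theorem~\ref{unitThm}).
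\end{itemize}
For $\mathfrak{sl}_2$-spins, \eqref{S} is a multiple of the $R$-matrix of the XXX chain \cite{KRS81}.

The paper is organized as follows. Section~2 collects what we need about the commuting PDOs. In Section~3 we prove the kernel identities and set up the recursion formally. Section~4 deals with two particles, and Section~5 with the analytic aspects of the general step. Sections~6 and~7 contain the proofs of (ii) and (iii), respectively.

\section{The commuting Hamiltonians}

Throughout the paper we assume $\kappa\equiv\re\lambda>0$ and put $v\equiv\im u$. Since $V$ is a sum of subrepresentations of tensor powers of $\C^N$ that are defined over $\R$, we can fix a basis of weight vectors in which $\Pi(g^T)=\Pi(g)^T$ and $\Pi(g)$ is real for real $g$. The $e_{jj}$ are then diagonal with eigenvalues in $\N$. The restriction of $\Pi$ to $GL_n$ is again polynomial, so all of our objects have $n$-particle versions acting on the same space $V$. When necessary we distinguish them by a superscript $(n)$.

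\begin{lemma}\label{OmLem}
We have $\Omega_{jk}=\Omega_{kj}$ and $D_N\Omega_{jk}=\Omega_{jk}^TD_N$. The matrix $\Omega_{jk}$ is diagonalizable with eigenvalues of the form $(\lambda+n)(\lambda+n-1)$, $n\in\N$, and its spectral projections are holomorphic for $\re\lambda>0$.
\end{lemma}

\begin{proof}
Expanding \eqref{Om}, we get
\be\label{Om2}
\Omega_{jk}=e_{jk}e_{kj}+(\lambda+e_{jj})(\lambda-1+e_{kk})-(\lambda+e_{jj})e_{kj}-(\lambda+e_{kk})e_{jk}.
\ee
Symmetry in $j,k$ follows from $[e_{jk},e_{kj}]=e_{jj}-e_{kk}$. The first two terms are symmetric matrices that commute with $D_N$. For the other two we use $D_N(\lambda+e_{kk})e_{jk}=e_{jk}(\lambda+e_{jj})D_N$, which is clear on weight vectors, together with its transpose.

Next, put $\hat n=(e_{jj}+e_{kk}-e_{jk}-e_{kj})/2$ and $\nu=(e_{jj}-e_{kk}-e_{jk}+e_{kj})/2$. Then $\Omega_{jk}=(\lambda+\hat n+\nu)(\lambda-1+\hat n-\nu)$. The operator $\hat n$ is conjugate to $e_{11}$, and $[\hat n,\nu]=-\nu$. Hence $\Omega_{jk}$ is block triangular with respect to the eigenspaces of $\hat n$, with scalar diagonal blocks $(\lambda+n)(\lambda+n-1)$. These numbers are distinct for $\re\lambda>0$, whence the remaining assertions follow.
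\end{proof}

We define $J_{jk}$ to be $\lambda+n$ on the eigenspace labelled by $n$.

Let $\cR$ be the algebra generated by $1$ and the functions $\coth(t_j-t_k)$, and let $\cD_N$ be the algebra of PDOs with coefficients in $\cR\otimes\End(V)$. Denote the simple roots of $A_{N-1}$ by $\alpha_j$, so that $\alpha_j\cdot t=t_j-t_{j+1}$. Let $Q_+$ be their $\N$-span, $\hgt(\beta)$ the height of $\beta\in Q_+$, and $\rho=(N-1,N-3,\ldots,1-N)/2$. On $G_N$ any $A\in\cD_N$ has an expansion $\sum_{\beta\in Q_+}e^{-2\beta\cdot t}A_\beta(\partial)$. We call $A_0(\partial)$ its constant term.

\begin{lemma}\label{uniLem}
An operator in $\cD_N$ that commutes with $H$ is determined by its constant term.
\end{lemma}

\begin{proof}
Let $A\ne0$ satisfy $A_0=0$, and choose $\beta$ of minimal height with $A_\beta\neq0$. The coefficient of $e^{-2\beta\cdot t}$ in $[H,A]$ is $4(\beta\cdot\partial-\beta\cdot\beta)A_\beta(\partial)$, which does not vanish.
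\end{proof}

To construct the commuting PDOs we use radial parts as in \cite{Eti95,EFK95}. It is convenient to work with pairs of a matrix and a vector, as in \cite{GG06}. Let $X(t)=\diag(e^{2t_1},\ldots,e^{2t_N})$ and $\one=(1,\ldots,1)^T$. We call a smooth $V$-valued function $\phi$ of $(X,a)\in GL_N(\R)\times\R^N$ covariant when
\be\label{cov}
\phi(hXh^{-1},ha)=(\det h)^{\lambda-1}\Pi(h)\phi(X,a)
\ee
for $h$ near the identity. For $t\in G_N$ the map $(h,t)\mapsto(hX(t)h^{-1},h\one)$ is a local diffeomorphism. Thus germs of covariant functions correspond bijectively to germs of functions $f(t)=\phi(X(t),\one)$.

We let $U(\gl_N)$ act on the variable $X$ by left-invariant PDOs. A central element $Z$ preserves covariance, so it induces an operator $R_Z$ on $f$. By the Harish-Chandra isomorphism, each symmetric polynomial $p$ determines a central element $Z_p$, which acts on a module of highest weight $\Lambda$ by $p(-2i(\Lambda+\rho))$. We define
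\be
H_p\equiv\delta_N\,R_{Z_p}\,\delta_N^{-1}.
\ee

\begin{proposition}\label{HpProp}
The operators $H_p$ commute, belong to $\cD_N$, and depend polynomially on $\lambda$. The constant term of $H_p$ is $p(-i\partial)$, and $H_p-p(-i\partial)$ has order less than $\deg p$. For $p(u)=u\cdot u$ we have $H_p=H$.
\end{proposition}

\begin{proof}
Commutativity is clear from the definition. Let $j\ne k$ and $Y\in U(\gl_N)$. In \eqref{cov} we replace $X$ by $X(t)\eta$ and take $h=1+\epsilon E_{jk}$. Differentiating in $\epsilon$ and applying $Y$ in the variable $\eta$, we obtain at $X=X(t)$
\be\label{rad}
E_{jk}Y\phi=\tfrac12\big(\coth(t_k-t_j)-1\big)\big(T_{jk}Y\phi-[E_{jk},Y]\phi\big),\qquad T_{jk}\equiv e_{jk}-a_k\partial_{a_j}.
\ee
Furthermore, $E_{jj}$ acts as $\partial_{t_j}/2$ on the function
\be\label{phia}
\phi(X(t),a)=(a_1\cdots a_N)^{\lambda-1}\Pi(\diag(a))f(t).
\ee
We order monomials in $U(\gl_N)$ with the off-diagonal generators on the left. Since \eqref{rad} lowers the degree, induction shows that $R_Z$ lies in $\cD_N$, is polynomial in $\lambda$, and has the asserted top order part.

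We can write $Z_p=Z_0+\sum_{j>k}E_{jk}Y_{jk}$, where $Z_0$ is the polynomial in the $E_{jj}$ whose value at $\Lambda$ is $p(-2i(\Lambda+\rho))$. For $j>k$ the prefactor in \eqref{rad} has no constant term. Also, $\delta_N=e^{2\rho\cdot t}(1+\cdots)$. Hence $H_p$ has constant term $p(-i\partial)$.

For $p=u\cdot u$ we have $Z_p=-4\sum_{j,k}E_{jk}E_{kj}-4\rho\cdot\rho$. Applying $T_{jk}T_{kj}$ to \eqref{phia} and setting $a=\one$ yields $\Omega_{jk}f$, in the form \eqref{Om2}. Therefore \eqref{rad} gives
\[
R_{Z_p}=-\Delta-2\sum_{j<k}\coth(t_j-t_k)(\partial_{t_j}-\partial_{t_k})+\sum_{j<k}\frac{2\,\Omega_{jk}}{\sinh^2(t_j-t_k)}-4\rho\cdot\rho .
\]
Since $\Delta\delta_N=4(\rho\cdot\rho)\delta_N$, conjugation with $\delta_N$ turns this into $H$.
\end{proof}

By Lemma~\ref{uniLem}, trivial $\Pi$ and elementary symmetric $p$ give the dimensionless Hamiltonians of \cite{HR15}. The same lemma yields three further properties. We write $\check p(u)=p(-u)$ and $p_0(u_1,\ldots,u_{N-1})=p(u_1,\ldots,u_{N-1},0)$. Also, $A^t$ denotes the formal transpose of $A$ with respect to $\int f_1^Tf_2\,dt$.

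\begin{corollary}\label{HCor}
For all $c\in\C$ we have
\be\label{shift}
e^{-ic\ul t}H_pe^{ic\ul t}=H_{p(\cdot+c\one)},\qquad H_{\check p}^{\,t}D_N=D_NH_p .
\ee
If $f$ is analytic in $t_1,\ldots,t_{N-1}$ and $y=e^{2t_N}$ near $y=0$, then
\be\label{desc}
\big(H_p^{(N)}f\big)\big|_{y=0}=H_{p_0}^{(N-1)}\big(f|_{y=0}\big).
\ee
\end{corollary}

\begin{proof}
Conjugation with $e^{ic\ul t}$ changes $H$ by a polynomial in $\sum_j\partial_{t_j}$, which commutes with $\cD_N$. Lemma~\ref{OmLem} gives $D_N^{-1}H^tD_N=H$. Thus $e^{-ic\ul t}H_pe^{ic\ul t}$ and $D_N^{-1}H_{\check p}^{\,t}D_N$ commute with $H$, and \eqref{shift} follows by comparing constant terms.

The functions in $\cR$ are analytic at $y=0$, and $\partial_{t_N}=2y\partial_y$. Hence restriction to $y=0$ defines a homomorphism $\cD_N\to\cD_{N-1}$. It maps $H^{(N)}$ to $H^{(N-1)}$, and $H_p^{(N)}$ to an operator with constant term $p_0(-i\partial)$. This proves \eqref{desc}.
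\end{proof}

\section{Formal structure of the recursion scheme}

For $t,s\in G_N$ we introduce the Cauchy matrix $C(t,s)_{jk}\equiv1/(1+e^{2(s_k-t_j)})$, whose determinant is
\be\label{detC}
\det C(t,s)=e^{\ul t-\ul s}\,\frac{\delta_N(t)\delta_N(s)}{\prod_{j,k=1}^N2\cosh(t_j-s_k)}>0 .
\ee
Setting $e^{2s_N}=0$ turns $C$ into $C_N^\sharp$. Our kernel functions are
\be\label{K}
K_N\equiv(\det C)^\lambda\,\Pi(C),\qquad K_N^\sharp\equiv(\det C_N^\sharp)^\lambda\,\Pi(C_N^\sharp).
\ee
The proof of their kernel identities rests on the fact that $C$ solves a Sylvester equation whose right-hand side has rank one. Such rank one conditions are familiar from the classical theory \cite{KKS78}.

\begin{theorem}\label{kerThm}
For every symmetric polynomial $p$ we have
\begin{align}
H_p^{(N)}(t)K_N(t,s)&=\big(H^{(N)}_{\check p}(s)K_N(t,s)^T\big)^T,\label{ker1}\\
H_p^{(N)}(t)K_N^\sharp(t,s)&=\big(H^{(N-1)}_{\check p_0}(s)K_N^\sharp(t,s)^T\big)^T.\label{ker2}
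\end{align}
\end{theorem}

\begin{proof}
For $(X,Y)$ near $(X(t),X(s))$, consider the linear map $L:g\mapsto g+X^{-1}gY^T$ on real $N\times N$ matrices. At $(X(t),X(s))$ it multiplies $g_{jk}$ by $1+e^{2(s_k-t_j)}$, so $\det L>0$ and $L^{-1}(\one\one^T)=C(t,s)$. For $M$ near $\one\one^T$ we may therefore define
\be
\cK(X,Y,M)\equiv\frac{(\det g)^{\lambda-1}\Pi(g)}{\det L},\qquad g=L^{-1}M .
\ee
For a scalar test function $\psi$ supported near $\one\one^T$, a change of variables gives
\be\label{test}
\int\cK(X,Y,M)\psi(M)\,dM=\int(\det g)^{\lambda-1}\Pi(g)\,\psi(g+X^{-1}gY^T)\,dg .
\ee

We claim that for fixed invertible $g$, the action of $Z_p$ on the variable $X$ in $\psi(g+X^{-1}gY^T)$ equals the action of $Z_{\check p}$ on the variable $Y$. Indeed, put $B=X^{-1}g$ and $\Theta(\zeta)=\psi(g+\zeta BY^T)$. Replacing $X$ by $X\eta$ gives $\Theta(\eta^{-1})$, and replacing $Y$ by $Y\eta$ gives $\Theta(B\eta^TB^{-1})$. Viewed as distributions supported at $\eta=1$, central elements are invariant under conjugation and under transposition, whereas inversion maps $Z_p$ to $Z_{\check p}$. Hence both actions yield $(Z_{\check p}\Theta)(1)$.

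Since $\psi$ is arbitrary, \eqref{test} now implies $Z_p^X\cK=Z_{\check p}^Y\cK$ for each $M$. We take $M=ab^T$. The substitution $(X,a)\to(hXh^{-1},ha)$ sends $g$ to $hg$, and $(Y,b)\to(hYh^{-1},hb)$ sends $g$ to $gh^T$. Neither changes $\det L$. Thus the columns of $\cK$ are covariant in $(X,a)$, and those of $\cK^T$ are covariant in $(Y,b)$. It follows that \eqref{ker1} holds for the function
\[
\delta_N(t)\delta_N(s)\,\cK(X(t),X(s),\one\one^T)=e^{(N-1)(\ul t-\ul s)}K_N(t,s),
\]
where we used \eqref{detC}. By \eqref{shift}, removing the exponential only replaces $p$ by a translate on both sides. This proves \eqref{ker1}. Finally, $K_N$ is analytic in $y=e^{2s_N}$ near $y=0$, where it equals $K_N^\sharp$. Hence \eqref{ker2} follows from \eqref{desc}.
\end{proof}

We start the recursion with $\Psi_1(t,u)\equiv e^{itu}\,{\rm id}_V$. Writing $u'=(u_1,\ldots,u_{N-1})$, we continue it by
\be\label{rec}
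\Psi_N(t,u)\equiv e^{iu_N\ul t}\int_{G_{N-1}}ds\,K_N^\sharp(t,s)D_{N-1}\Psi_{N-1}(s,u'-u_N\one),
\ee
where $\Psi_{N-1}$ is built from the restriction of $\Pi$ to $GL_{N-1}$. Iteration gives \eqref{int}.

Assume that $\Psi_{N-1}$ is a joint eigenfunction, and let us disregard analytic questions for the moment. Moving $H_p$ through the plane wave in \eqref{rec} replaces $p$ by $q=p(\cdot+u_N\one)$. By \eqref{ker2}, $H_q^{(N)}(t)$ can be traded for $H^{(N-1)}_{\check q_0}(s)$. Integrating by parts and using the second relation in \eqref{shift}, we arrive at
\be\label{formal}
H_p\Psi_N=e^{iu_N\ul t}\int_{G_{N-1}}ds\,K_N^\sharp(t,s)D_{N-1}H_{q_0}^{(N-1)}\Psi_{N-1}(s,u'-u_N\one).
\ee
Since $q_0(u'-u_N\one)=p(u)$, the right-hand side equals $p(u)\Psi_N$. The factor $D_{N-1}$, which is absent in the spinless case, is what makes the integration by parts work.

\section{The step from $N=1$ to $N=2$}

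Let $x=u_1-u_2$ be real and $r=t_1-t_2$. For trivial $\Pi$ the first step yields
\be\label{psi}
\psi_\lambda(t,u)=e^{i\ul t\,\ul u/2}(2\sinh r)^\lambda\int_\R\frac{e^{ixs}\,ds}{[4\cosh(s+r/2)\cosh(s-r/2)]^{\lambda}},
\ee
which is the conical function of \cite[Section~4]{HR15}.

To illustrate the effect of spin, take $\Pi(g)=g$, with standard basis $\epsilon_1,\epsilon_2$. Then $J_{12}$ equals $\lambda$ on $\epsilon_1+\epsilon_2$ and $\lambda+1$ on $\epsilon_1-\epsilon_2$. The two elements in the first column of $C_2^\sharp$ have difference $\det C_2^\sharp$ and sum $1+\frac12\partial_s\ln\det C_2^\sharp$. Hence
\[
\Psi_2\epsilon_1=\tfrac12(\lambda-ix/2)\psi_\lambda\,(\epsilon_1+\epsilon_2)+\tfrac12\lambda\,\psi_{\lambda+1}\,(\epsilon_1-\epsilon_2),\qquad
\Psi_2\epsilon_2=\psi_\lambda\,(\epsilon_1+\epsilon_2).
\]
Thus a single integral produces the eigenfunctions for both values of $J_{12}$.

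For general $N$ and $\Pi$ we need the two-body connection formula. Let $\varphi_j(r,x)$ be the $\End(V)$-valued solution of
\be\label{ode}
-\varphi''+\frac{\Omega_{j,j+1}}{\sinh^2r}\,\varphi=\frac{x^2}{4}\,\varphi,\qquad r>0,
\ee
that is asymptotic to $e^{ixr/2}\,{\rm id}_V$ for $r\to\infty$.

\begin{lemma}\label{twoLem}
Let $x\in\R\setminus\{0\}$ and $A,A'\in V$. If $r^{-\lambda}(\varphi_j(r,x)A+\varphi_j(r,-x)A')$ is analytic at $r=0$, then $A'=S_j(x)A$, with $S_j$ given by \eqref{S}.
\end{lemma}

\begin{proof}
We may restrict to an eigenspace on which $J_{j,j+1}=J=\lambda+n$. The exponents of \eqref{ode} at $r=0$ are $J$ and $1-J$. We have $1-J-\lambda\notin\N$, unless $J=\lambda=1/2$, in which case the second solution contains a logarithm. Hence our solution is a multiple of the one with exponent $J$, namely the conical function in \eqref{psi} with $\lambda\to J$. Its well-known asymptotics is
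\[
\big(\Gamma(ix/2)\Gamma(J-ix/2)e^{ixr/2}+\Gamma(-ix/2)\Gamma(J+ix/2)e^{-ixr/2}\big)/2\Gamma(J),
\]
cf.~e.g.~\cite{BCDK25}. The ratio of the two coefficients is \eqref{S}.
\end{proof}

\section{The case of arbitrary $N$}

The elements of $C_N^\sharp$ lie in $(0,1]$, so $\Pi(C_N^\sharp)$ is bounded. Convergence is therefore controlled by the determinant, for which we use an inequality of a type that goes back to Rains \cite{Rai09}.

\begin{lemma}\label{detLem}
For $t\in G_N$ and $s\in G_{N-1}$ we have
\be\label{detb}
\det C_N^\sharp(t,s)\le e^{-2d(t,s)},\qquad d(t,s)\equiv\sum_{k=1}^{N-1}\dist\big(s_k,[t_{k+1},t_k]\big).
\ee
\end{lemma}

\begin{proof}
Let $A(r)$ and $B(r)$ be the numbers of components of $t$ and $s$ that exceed $r$. Using $2\sinh|x|\le e^{|x|}\le2\cosh x$ in \eqref{detCs}, we bound $\ln\det C_N^\sharp$ by
\begin{multline*}
\sum_{j<k}|t_j-t_k|+\sum_{j<k}|s_j-s_k|-\sum_{j,k}|t_j-s_k|\\
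=\int_\R\big(A(N-A)+B(N-1-B)-A(N-1-B)-B(N-A)\big)dr .
\end{multline*}
The integrand equals $-n(n-1)$ with $n=A-B$. For integer $n$ we have $n(n-1)\ge2(-n)_++2(n-1)_+$. Now $(-n)_+$ counts the $k$ with $t_k\le r<s_k$, and $(n-1)_+$ counts the $k$ with $s_k\le r<t_{k+1}$. Integrating over $r$, we obtain \eqref{detb}.
\end{proof}

To state our first theorem on $\Psi_N$, we introduce the domains
\begin{align*}
\cA_N&\equiv\{t\in\C^N\mid|\im(t_j-t_k)|<\pi\ \text{for all } j,k\},\\
\cB_N&\equiv\{(\lambda,u)\in\C\times\C^N\mid|\im(u_j-u_k)|<2\re\lambda\ \text{for all } j,k\},
\end{align*}
and the function $h(v,t)\equiv\max_{\sigma\in S_N}(-\sigma v\cdot t)$.

\begin{theorem}\label{holThm}
For $(\lambda,u)\in\cB_N$ and $t\in G_N$ the integral \eqref{int} converges absolutely, and
\be\label{bound}
\|\Psi_N(t,u)\|\le C(1+t_1-t_N)^{N(N-1)/2}e^{h(v,t)},
\ee
with $C$ locally bounded on $\cB_N$. The function $F_N\equiv\delta_N^{-\lambda}\Psi_N$ extends holomorphically to $(\lambda,u,t)\in\cB_N\times\cA_N$, and $F_N(\sigma t,u)=\Pi(\sigma)F_N(t,u)$ for every permutation matrix $\sigma$.
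\end{theorem}

\begin{proof}
We prove \eqref{bound} by induction, with the norm taken under all integral signs. The case $N=1$ is clear. Let $\bar s_k$ be the point of $[t_{k+1},t_k]$ nearest to $s_k$, and put $\mu=\max_j|v_j-v_N|<2\kappa$. Then
\[
h(v'-v_N\one,s)\le h(v'-v_N\one,\bar s)+\mu\,d(t,s).
\]
Since $\bar s$ interlaces $t$, the vector $(\bar s,\ul t-\ul{\bar s})$ is majorized by $t$, that is, it lies in the convex hull of $S_Nt$. By convexity and symmetry of $h$, we get
\[
-v_N\ul t+h(v'-v_N\one,\bar s)\le h(v,t).
\]
Also, $1+s_1-s_{N-1}\le(1+t_1-t_N)(1+d)$. With $m=(N-1)(N-2)/2$, Lemma~\ref{detLem} and the induction assumption therefore bound \eqref{rec} by
\[
C(1+t_1-t_N)^me^{h(v,t)}\int_{\R^{N-1}}(1+d)^me^{-(2\kappa-\mu)d}\,ds .
\]
The last integral is at most $C\prod_k(1+t_k-t_{k+1})$, and \eqref{bound} follows.

Now divide \eqref{rec} by $\delta_N(t)^\lambda$, and let $t$ vary over a compact subset of the polystrip $|\im t_j|<\pi/2$. The elements of $C_N^\sharp(t,s)$ remain bounded uniformly in $s$, and
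\be\label{decay}
\Big|\delta_{N-1}(s)^\lambda\prod_{j,k}[2\cosh(t_j-s_k)]^{-\lambda}\Big|\le C\exp\Big(-2\kappa\sum_k|s_k|\Big).
\ee
Since $h(v'-v_N\one,s)\le\mu\sum_k|s_k|$, the integral converges locally uniformly, so it is jointly holomorphic in $\lambda$, $u$ and $t$. Translating the integration variables shows $F_N(t+c\one,u)=e^{ic\ul u}F_N(t,u)$ for real $c$. Taking $c$ complex, this relation extends $F_N$ from the polystrip to $\cA_N$. The last assertion follows from $C_N^\sharp(\sigma t,s)=\sigma C_N^\sharp(t,s)$.
\end{proof}

We can now justify the formal calculation of Section~3.

\begin{theorem}\label{eigThm}
For $(\lambda,u)\in\cB_N$, $t\in G_N$ and every symmetric polynomial $p$, we have $H_p\Psi_N(t,u)=p(u)\Psi_N(t,u)$.
\end{theorem}

\begin{proof}
We use induction on $N$. By Theorem~\ref{holThm} and the polynomial dependence of $H_p$ on $\lambda$, we may take $u$ real and $\kappa$ as large as we please. Locally uniform convergence in complex $t$ allows us to differentiate \eqref{rec} under the integral sign. It remains to justify the integration by parts leading to \eqref{formal}.

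Fix $t$, and multiply $K_N^\sharp(t,s)$ by $\chi(s/R)$, where $\chi\in C_0^\infty(\R^{N-1})$ equals one near the origin. Both $K_N^\sharp$ and $\Psi_{N-1}$ are products of $\delta_{N-1}(s)^\lambda$ and functions that are smooth on $\R^{N-1}$. The coefficients of the PDO have poles of bounded order on the walls. For large $\kappa$, integration by parts therefore produces no boundary terms.

For large $\kappa$, each of the finitely many $s$-derivatives of $K_N^\sharp$ that occur, multiplied by its coefficient, is bounded by the right-hand side of \eqref{decay}. Moreover, $\Psi_{N-1}$ grows at most polynomially. Hence the terms with derivatives of $\chi$ vanish for $R\to\infty$, and the others converge. This proves \eqref{formal}.
\end{proof}

\section{Asymptotics and factorized scattering}

So far we have not excluded that $\Psi_N$ has a kernel in $V$. In this section we show that it has none, and that it yields all regular joint eigenfunctions. We write $\gamma(t)\equiv\min_j(t_j-t_{j+1})$, and introduce
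\be
U_k\equiv1+\sum_{j<k}E_{jk}\in GL_N,\qquad b_k(x)\equiv\frac{\Gamma(ix/2)\Gamma(\lambda+e_{kk}-ix/2)}{2\Gamma(\lambda+e_{kk})}.
\ee
Starting from $c_1\equiv{\rm id}_V$, we define
\begin{multline}\label{cN}
c_N(u)\equiv\Pi(U_N)b_{N-1}(u_{N-1}-u_N)\Pi(U_{N-1})b_{N-2}(u_{N-2}-u_N)\\
\cdots\Pi(U_2)b_1(u_1-u_N)D_{N-1}c_{N-1}(u').
\end{multline}
Each factor is invertible when $u_1,\ldots,u_N$ are real and distinct.

\begin{proposition}\label{asProp}
Let $(\lambda,u)\in\cB_N$ and $v_1<\cdots<v_N$. Then $e^{-iu\cdot t}\Psi_N(t,u)$ is bounded on $G_N$ and converges to $c_N(u)$ as $\gamma(t)\to\infty$.
\end{proposition}

\begin{proof}
Put $x_k=u_k-u_N$ and $s_k=t_k+r_k$. Then \eqref{rec} becomes
\[
e^{-iu\cdot t}\Psi_N(t,u)=\int dr\,e^{ix\cdot r}K_N^\sharp(t,s)D_{N-1}\big[e^{-ix\cdot s}\Psi_{N-1}(s,x)\big].
\]
By induction, the bracket is bounded and converges to $c_{N-1}(x)=c_{N-1}(u')$ for fixed $r$. By Lemma~\ref{detLem}, the integrand is dominated by a multiple of $\prod_k\exp((v_N-v_k)r_k-2\kappa(r_k)_+)$, which is integrable. This gives boundedness and allows us to take the limit under the integral sign.

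The matrix $C_N^\sharp$ converges to the upper triangular matrix with ones above the diagonal and with diagonal $(\xi_1,\ldots,\xi_{N-1},1)$, where $\xi_k=1/(1+e^{2r_k})$. Let $d_k$ be the identity matrix with its $k$th diagonal element replaced by $\xi_k$. Then the limit factorizes as $U_Nd_{N-1}U_{N-1}\cdots d_2U_2d_1$, as one checks column by column. Since $\Pi(d_k)=\xi_k^{e_{kk}}$, the integral splits into an ordered product of the beta integrals
\[
\int_\R dr_k\,e^{ix_kr_k}\xi_k^{\lambda+e_{kk}}=b_k(x_k).
\]
This yields \eqref{cN}.
\end{proof}

Next we adapt two standard tools of Harish-Chandra theory, cf.~\cite{HO87}. The first is the series
\be\label{HC}
\Phi(t,u)=e^{iu\cdot t}\sum_{\beta\in Q_+}\Gamma_\beta(u)e^{-2\beta\cdot t},\qquad\Gamma_0={\rm id}_V .
\ee
The equation $H\Phi=(u\cdot u)\Phi$ amounts to
\be\label{HCrec}
(\beta\cdot\beta-iu\cdot\beta)\Gamma_\beta=2\sum_{j<k}\sum_{n\ge1}n\,\Omega_{jk}\Gamma_{\beta-n(\alpha_j+\cdots+\alpha_{k-1})} .
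\ee
For $|v|<1/2$ the factor on the left has modulus at least $|\beta|^2/2$. Given $\epsilon>0$, this exceeds $2\sum_{j<k}\|\Omega_{jk}\|\sum_nne^{-\epsilon n}$ for all but finitely many $\beta$. Induction on the height then gives the Gangolli-type estimate
\be\label{Gan}
\|\Gamma_\beta(u)\|\le C_\epsilon e^{\epsilon\,\hgt(\beta)},
\ee
uniformly in $u$ and locally uniformly in $\lambda$. Hence \eqref{HC} converges on all of $G_N$ and is holomorphic in $\lambda$ and $u$. The series $H_p\Phi$ has the same form, has leading coefficient $p(u)$, and obeys the same recurrence. Thus $H_p\Phi=p(u)\Phi$.

The second tool is a first-order system. Let $q_1=1,q_2,\ldots,q_{N!}$ be a homogeneous basis of the polynomials as a module over the symmetric ones. Let $\psi$ be a joint eigenfunction with spectral parameter $u$, meaning $H_p\psi=p(u)\psi$ for all $p$. By Proposition~\ref{HpProp} and induction on the order, the vector $\vec\psi=(q_a(\partial)\psi)_a$ satisfies
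\be\label{Pf}
\partial_{t_j}\vec\psi=M_j\vec\psi,\qquad j=1,\ldots,N,
\ee
where the matrix elements of $M_j$ belong to $\cR$ and are polynomial in $\lambda$ and $u$. Hence the joint eigenspace has dimension at most $N!\dim V$. Moreover, $\psi$ continues analytically along complex paths on which the functions $\coth(t_j-t_k)$ are finite. If these functions and the length of the path are bounded by a fixed constant, then the transport matrix for $\vec\psi$ is bounded, locally uniformly in $(\lambda,u)$. It is also entire in $(\lambda,u)$.

We call $\psi$ \emph{regular} if $\delta_N^{-\lambda}\psi$ extends analytically to a neighbourhood of the closure of $G_N$. The simple transpositions are denoted by $\sigma_j$.

\begin{theorem}\label{scatThm}
Let $u_1,\ldots,u_N$ be real and distinct. Then the columns of $\Psi_N(t,u)$ form a basis of the regular joint eigenfunctions with spectral parameter $u$. The rules
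\be\label{Ssig}
S_{\rm id}(u)={\rm id}_V,\qquad S_{\sigma_j\sigma}(u)=S_j\big((\sigma u)_j-(\sigma u)_{j+1}\big)S_\sigma(u)
\ee
consistently define matrices $S_\sigma(u)$ for all permutations $\sigma$, and we have
\be\label{exp}
E(t,u)\equiv\Psi_N(t,u)c_N(u)^{-1}=\sum_{\sigma\in S_N}\Phi(t,\sigma u)S_\sigma(u).
\ee
\end{theorem}

\begin{proof}
The columns of the $N!$ matrices $\Phi(t,\sigma u)$ are linearly independent, as is seen by going to infinity along a generic ray. Thus they form a basis of the joint eigenspace, and any joint eigenfunction can be written as
\be\label{psiA}
\psi(t)=\sum_{w\in S_Nu}\Phi(t,w)A(w),\qquad A(w)\in V .
\ee
We claim that for regular $\psi$
\be\label{wall}
A(\sigma_jw)=S_j(w_j-w_{j+1})A(w).
\ee

To prove this, choose $\omega\in\R^N$ with $\omega_j=\omega_{j+1}$ and $\omega_k>\omega_{k+1}$ for $k\ne j$. For generic $\omega$ of this kind, the only vectors $w'\in S_Nu$ with $w'\cdot\omega=w\cdot\omega$ are $w$ and $\sigma_jw$. Put
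\[
f_R(r)=r^{-\lambda}\psi(R\omega+r\alpha_j/2).
\]
For large $R$ this function is holomorphic on the disc $|r|\le1$, by regularity near $r=0$ and by \eqref{Pf} elsewhere. In view of \eqref{psiA} and \eqref{Gan}, $\vec\psi$ is bounded at $r=1$ as $R\to\infty$. Transport along the unit circle and the maximum principle now show that $f_R$ is bounded on the disc, uniformly in $R$. So are the averages
\[
\frac1T\int_T^{2T}e^{-iRw\cdot\omega}f_R(r)\,dR .
\]
For $0<r<1$ and $R\to\infty$, only the terms with $\beta\in\N\alpha_j$ survive in \eqref{HC}, and their recurrence \eqref{HCrec} is the one for \eqref{ode}. As $T\to\infty$, the averages therefore converge on $(0,1)$ to
\[
r^{-\lambda}\big(\varphi_j(r,x)A(w)+\varphi_j(r,-x)A(\sigma_jw)\big),\qquad x=w_j-w_{j+1}.
\]
By Vitali's theorem this limit is analytic at $r=0$, so Lemma~\ref{twoLem} gives \eqref{wall}. In particular, a regular $\psi$ is determined by $A(u)$, and the regular joint eigenfunctions form a space of dimension at most $\dim V$.

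By Theorems~\ref{holThm} and~\ref{eigThm}, the columns of $\Psi_N$ are regular joint eigenfunctions. Hence $\Psi_N$ has an expansion \eqref{psiA} with matrix coefficients. The Wronskian of our basis does not vanish on a complex neighbourhood of $u$, so the expansion persists there, with holomorphic coefficients. When $v_1<\cdots<v_N$, the term $w=u$ dominates along the ray $\R_+\rho$. Proposition~\ref{asProp} then yields $A(u)=c_N(u)$, and this continues analytically to real $u$. Since $c_N(u)$ is invertible, the columns of $\Psi_N$ are independent. Finally, \eqref{wall} shows that the matrices $S_\sigma(u)=A(\sigma u)c_N(u)^{-1}$ satisfy \eqref{Ssig}.
\end{proof}

By \eqref{Gan}, the function $E(t,u)$ differs from $\sum_\sigma e^{i\sigma u\cdot t}S_\sigma(u)$ by $O(e^{-2\gamma(t)})$ as $\gamma(t)\to\infty$. Thus the scattering conserves the set of momenta and factorizes into two-body processes. The consistency of \eqref{Ssig} includes the Yang-Baxter equation for \eqref{S}. It also implies
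\be\label{coc}
S_{\sigma\sigma'}(u)=S_\sigma(\sigma'u)S_{\sigma'}(u).
\ee

\section{The eigenfunction transform}

For $\varphi\in C_0^\infty(G_N;V)$ we define
\be\label{U}
(\cU\varphi)(t)\equiv(2\pi)^{-N/2}\int_{G_N}E(t,u)\varphi(u)\,du .
\ee
We first need a bound on such wave packets that is uniform up to the walls.

\begin{lemma}\label{packLem}
For every $n\in\N$ we have
\be
\|(\cU\varphi)(t)\|\le C_n(1+|t|)^{-n}\prod_{j<k}\tanh^\kappa(t_j-t_k),\qquad t\in G_N .
\ee
The constant is locally uniform in $\lambda$, and depends on $\varphi$ only through its support and bounds on finitely many derivatives.
\end{lemma}

\begin{proof}
Given $t$, choose $\eta\in[1/2N,1/N]$ whose distance to the numbers $(t_j-t_k)/(k-j)$, $j<k$, exceeds a positive constant depending only on $N$. At the points $t+z\rho$ with $|z|=\eta$, all functions in $\cR$ are then bounded uniformly in $t$, and
\[
\big|\delta_N(t)^\lambda\delta_N(t+z\rho)^{-\lambda}\big|\le C\prod_{j<k}\tanh^\kappa(t_j-t_k).
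\]
By Theorem~\ref{holThm}, the value of $\delta_N^{-\lambda}E$ at $t$ is its mean over this circle. Using \eqref{Pf}, we express $E(t+z\rho,u)$ in terms of $\vec E(t+\eta\rho,u)$. Since $\gamma(t+\eta\rho)\ge1/2N$, we can then insert \eqref{exp} and use \eqref{Gan}. The result is
\[
E(t,u)=\sum_\sigma e^{i\sigma u\cdot t}A_\sigma(t,u),\qquad\|A_\sigma(t,u)\|\le C\prod_{j<k}\tanh^\kappa(t_j-t_k),
\]
with $A_\sigma$ holomorphic in $u$ on a fixed complex neighbourhood of the support of $\varphi$. Cauchy's estimates and integration by parts in $u$ complete the proof.
\end{proof}

Now let $\lambda>0$, and equip $V$ with the inner product $\langle a,b\rangle\equiv\bar a^TD_Nb$. By Lemma~\ref{OmLem} the matrices $\Omega_{jk}$ are self-adjoint, so $S_\sigma(u)$ is unitary for real $u$. Also, Lemma~\ref{uniLem} shows that $H_p$ is formally self-adjoint when $p$ has real coefficients. The formal adjoint of $\cU$ is
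\be\label{F}
(\cF f)(u)\equiv(2\pi)^{-N/2}\int_{G_N}E(t,u)^*f(t)\,dt .
\ee
Let $\chi_R$ be the characteristic function of $\{\gamma(t)\ge R\}$. We shall show that $\cF$ is almost isometric on this set, and that every state moves into it. Both steps are carried out for $\lambda>1$, where the potential is repulsive.

For the first step, let $\hat f$ denote the unitary Fourier transform on $\R^N$, and put
\be
(\cF_0f)(u)\equiv\sum_\sigma S_\sigma(u)^*\hat f(\sigma u),\qquad u\in G_N .
\ee

\begin{lemma}\label{farLem}
Let $\lambda>1$ and $R\ge1$. Then $\cF\chi_R$ extends to a bounded operator on $L^2(G_N;V)$, and for $f=\chi_Rf$ we have
\be\label{far}
\|\cF f-\cF_0f\|\le Ce^{-R}\|f\|,\qquad\big|\,\|\cF f\|-\|f\|\,\big|\le Ce^{-R}\|f\|,
\ee
with $C$ independent of $R$.
\end{lemma}

\begin{proof}
By density we may take $f$ smooth with compact support. With $f_\beta=e^{-2\beta\cdot t}f$, \eqref{exp} gives
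\be\label{Fser}
(\cF f)(u)=\sum_\sigma\sum_{\beta\in Q_+}S_\sigma(u)^*\Gamma_\beta(\sigma u)^*\hat f_\beta(\sigma u).
\ee
Since $\|f_\beta\|\le e^{-2R\,\hgt(\beta)}\|f\|$, the first bound follows from \eqref{Gan} with $\epsilon=1$. Next, \eqref{coc} and unitarity of $S_\sigma$ yield
\[
\|\cF_0f\|^2=\sum_\sigma\int_{\R^N}\langle\hat f(\sigma u),S_\sigma(u)\hat f(u)\rangle\,du .
\]
The term $\sigma={\rm id}$ equals $\|f\|^2$. For $\sigma\ne{\rm id}$ there is a $j$ such that $\alpha_j\cdot t\le-R$ on the support of $f\circ\sigma$, whereas $\alpha_j\cdot t\ge R$ on the support of $f$. By Stirling's formula, the matrices \eqref{S} are holomorphic and bounded for $|\im x|\le1$. Hence we may shift the contour by $-i\alpha_j/2$. This replaces $f$ by $e^{-\alpha_j\cdot t/2}f$ and $f\circ\sigma$ by $e^{\alpha_j\cdot t/2}f\circ\sigma$, so the term is at most $Ce^{-R}\|f\|^2$. The second bound follows.
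\end{proof}

For the second step, write $H=-\Delta+\cV(t)$. For $\lambda>1$ we have $\Omega_{jk}\ge\lambda(\lambda-1)>0$, so $0\le\cV(t)\le C\gamma(t)^{-2}$. By Hardy's inequality for convex domains, the quadratic form $Q$ of $H$ is closed on the Sobolev space $W_0^{1,2}(G_N;V)$. We let $H$ denote the associated self-adjoint operator. The next lemma is a version of Lavine's positive commutator argument \cite{Lav71}.

\begin{lemma}\label{LavLem}
Let $\lambda>1$, let $f$ be in the domain of $H$, and put $f_\tau=e^{-i\tau H}f$. Then for every $R>0$
\be
\int_0^\infty\|(1-\chi_R)f_\tau\|^2\,d\tau<\infty .
\ee
\end{lemma}

\begin{proof}
For $\epsilon>0$ the translation $(T_\epsilon f)(t)=f(t-\epsilon\rho)$, with $f$ extended by zero, preserves $W_0^{1,2}$. Positivity of $Q$ gives
\[
\int\langle f,(\cV(t+\epsilon\rho)-\cV(t))f\rangle\,dt=Q(T_\epsilon f)-Q(f)\ge2\re\langle Hf,T_\epsilon f-f\rangle .
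\]
The integrand is nonpositive. We divide by $-\epsilon$ and use Fatou's lemma. Applying the result to $f_\tau$, with $\partial_\rho=\rho\cdot\partial$, we get
\[
\int\langle f_\tau,(-\partial_\rho\cV)f_\tau\rangle\,dt\le2\re\langle Hf_\tau,\partial_\rho f_\tau\rangle=\frac{d}{d\tau}\langle f_\tau,-i\partial_\rho f_\tau\rangle .
\]
Now $|\langle f_\tau,\partial_\rho f_\tau\rangle|\le|\rho|\,\|f\|\,Q(f)^{1/2}$ for all $\tau$. Moreover, $-\partial_\rho\cV$ is nonnegative, and it is at least $4\lambda(\lambda-1)\cosh R/\sinh^3R$ where $\gamma(t)<R$. Integration over $\tau$ proves the lemma.
\end{proof}

We are now prepared for the final theorem.

\begin{theorem}\label{unitThm}
For every $\lambda>0$, the transform $\cU$ extends to a unitary operator on $L^2(G_N;V)$, whose inverse is the extension of $\cF$. For $p$ with real coefficients, the operators $\cU\,p(u)\,\cU^*$ are commuting self-adjoint extensions of the PDOs $H_p$ on $C_0^\infty(G_N;V)$. Their joint spectrum is purely absolutely continuous, with multiplicity $\dim V$.
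\end{theorem}

\begin{proof}
We first let $\lambda>1$. Take $\varphi\in C_0^\infty(G_N;V)$ and put $\psi=\cU\varphi$. By Lemma~\ref{packLem}, the functions $\psi$, $\psi/\gamma$ and $H\psi=\cU((u\cdot u)\varphi)$ are square-integrable. Choose cutoffs $\theta_n\in C_0^\infty(G_N)$ with $0\le\theta_n\le1$, $\theta_n\to1$ and $|\nabla\theta_n|\le C(1+1/\gamma)$. Then
\[
Q(\theta_n\psi)=\re\langle\theta_n^2\psi,H\psi\rangle+\big\||\nabla\theta_n|\psi\big\|^2
\]
is bounded in $n$. Hence $\psi\in W_0^{1,2}$, and so $\psi$ is in the domain of $H$. Put $\varphi_\tau=e^{-i\tau u\cdot u}\varphi$. By Lemma~\ref{packLem}, $\cU\varphi_\tau$ is a strong solution of the Schr\"odinger equation, so that
\be\label{intw}
\cU\varphi_\tau=e^{-i\tau H}\cU\varphi .
\ee

Write $\epsilon_R=Ce^{-R}$ for the constant in \eqref{far}. Since $\chi_R\cU$ is the adjoint of $\cF\chi_R$, we have
\[
\|\cU\varphi\|=\|\cU\varphi_\tau\|\le(1+\epsilon_R)\|\varphi\|+\|(1-\chi_R)e^{-i\tau H}\cU\varphi\| .
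\]
By Lemma~\ref{LavLem} the last term vanishes along a sequence $\tau\to\infty$. Letting $R\to\infty$, we see that $\cU$ extends to a contraction, with $\cU^*$ extending $\cF$.

For $f$ in the domain of $H$ and large $R$, \eqref{intw} and \eqref{far} now give
\[
\|\cU^*f\|=\|\cU^*f_\tau\|\ge(1-\epsilon_R)\|\chi_Rf_\tau\|-\|(1-\chi_R)f_\tau\| .
\]
Taking the same limits, we conclude that $\cU^*$ is isometric.

To show that $\cU$ is isometric, note that $\cF_0^*\varphi_\tau=e^{i\tau\Delta}\cF_0^*\varphi$ in $L^2(\R^N;V)$, and that the Fourier transform of $\cF_0^*\varphi$ equals $\varphi$ on $G_N$. The large-time asymptotics of free motion \cite[Theorem~IX.31]{RS75} then gives $\|\chi_R\cF_0^*\varphi_\tau\|\to\|\varphi\|$ for $\tau\to\infty$. By the first bound in \eqref{far},
\[
\|\cU\varphi\|\ge\limsup_{\tau\to\infty}\|\chi_R\cU\varphi_\tau\|\ge(1-\epsilon_R)\|\varphi\| .
\]
Thus $\cU$ is unitary for $\lambda>1$.

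We pass to all $\lambda>0$ by analytic continuation. Fix $\varphi,f\in C_0^\infty(G_N;V)$. By Lemma~\ref{packLem}, $\cU\varphi$ is a holomorphic $L^2$-valued function of $\lambda$ for $\re\lambda>0$. The same is true of $\cF f$, once $E^*$ is continued as $D_N^{-1}\overline{E(\bar\lambda;t,u)}^{\,T}D_N$. Indeed, it is holomorphic for each $u$. Its $L^2$-norm is locally bounded by \eqref{Fser} and \eqref{Gan}, because \eqref{S} is bounded for real $x$, locally uniformly in $\lambda$. Consequently, $\|\cU\varphi\|^2-\|\varphi\|^2$ and $\|\cF f\|^2-\|f\|^2$ are real-analytic on $(0,\infty)$. They vanish for $\lambda>1$, and hence for all $\lambda>0$. Since $\cU$ and $\cF$ are mutually adjoint isometries, they are unitary.

Finally, formal self-adjointness and Theorem~\ref{eigThm} give $\cF H_pf=p(u)\cF f$ for $f\in C_0^\infty(G_N;V)$. The remaining assertions follow, since the elementary symmetric polynomials are coordinates on $G_N$.
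\end{proof}

For trivial $\Pi$, this is the type $A$ case of Opdam's Plancherel theorem for the Heckman-Opdam transform \cite{Opd95}. For $\mathfrak{sl}_2$-spins, summing over the degree of the polynomials gives the complete spectral resolution on the infinite-dimensional spin space, for every value $\lambda/2>0$ of the spin.

\end{document}
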